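\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,yhmath}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[subsection]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}

\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}\newcommand{\cW}{\mathcal W}
\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}\newcommand{\bW}{\mathbf W}
\newcommand{\bX}{\mathbf X}\newcommand{\bY}{\mathbf Y}
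\newcommand{\G}{\mathbb G}\newcommand{\PP}{\mathbb P}
\newcommand{\Qp}{\mathbb Q_p}\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\wD}{\wideparen{\mathcal D}}
\newcommand{\be}{\begin{enumerate}[(a)]}
\newcommand{\ee}{\end{enumerate}}
\DeclareMathOperator{\Supp}{Supp}\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ind}{ind}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Supports of admissible locally analytic representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a finite extension of $\Qp$, with $p$ odd. We prove that the Beilinson--Bernstein localisation of a non-zero admissible locally $L$-analytic representation of $\SL_2(L)$ with trivial infinitesimal character has support equal to either $\PP^1(L)$ or the whole projective line. For all primes, all $p$-adic Lie groups and all smooth rigid spaces over a $p$-adic field, we prove that the support of a coadmissible equivariant $\cD$-module is the closure of its $\Cp$-points. This confirms one expectation of Ardakov. We disprove a second one by constructing, for every compact semisimple group, a non-empty support without classical points.
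\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The support problem}\label{intro}
Let $L\subseteq K$ be finite extensions of $\Qp$. Let $\G$ be a non-trivial connected semisimple $L$-group which splits over $K$, let $G$ be an open subgroup of $\G(L)$, and let $\bX$ be the rigid analytic flag variety of $\G_K$. By a \emph{representation} we will mean an admissible locally $L$-analytic representation of $G$ over $K$, in the sense of \cite{ST}, with trivial infinitesimal character. Ardakov proved in \cite[Theorem C]{Eq} that $V\mapsto\Loc(V'_b)$ is an anti-equivalence between representations and the category $\cC_{\bX/G}$ of coadmissible $G$-equivariant $\cD$-modules on $\bX$. Every $\cM\in\cC_{\bX/G}$ defines a sheaf on the Huber space $\tilde\bX$. We write $\Supp\cM$ for the set of points where its stalk is non-zero, and set $\Supp V:=\Supp\Loc(V'_b)$.

In \cite[\S1.1]{Ind}, Ardakov asked which sets occur as $\Supp V$. He stated two expectations for a non-zero module $\cM$:
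\begin{enumerate}[(i)]
\item $\Supp\cM$ is closed in $\tilde\bX$;
\item $\Supp\cM$ contains a classical point.
\end{enumerate}
That paper classifies the modules supported on a compact orbit of a classical point. Ardakov and Schmidt \cite{AS} went on to study modules induced from Schubert varieties, and computed the supports of modules of algebraic origin. In these works the support is given in advance, or is visible from a construction. As far as we know, nothing beyond $G$-stability was known about the support of an arbitrary representation.

Here we answer the question for $G=\SL_2(L)$ with $p$ odd, prove (i), and disprove (ii).

\subsection{The main result}

\begin{MainThm}\label{ThmA}
Suppose that $p$ is odd, and let $V$ be a non-zero representation of $\SL_2(L)$. Then $\Supp V$ is either $\PP^1(L)$ or the whole projective line.
\end{MainThm}

No finiteness condition other than admissibility is imposed on $V$. In particular, $V$ need not have finite length and need not come from a Banach space representation.

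Both cases occur. Smooth representations have full support. By \cite[Theorem C]{Ind}, the representations supported on $\PP^1(L)$ are the principal series representations $j_\infty(W)$ attached to admissible smooth representations $W$ of a Borel subgroup. So Theorem \ref{ThmA} amounts to the following unique continuation principle.

\begin{cor}
Suppose that $p$ is odd. If the localisation of a representation $V$ of $\SL_2(L)$ vanishes on one disc, however small, then $V\cong j_\infty(W)$ for some $W$. Every other representation has full support.
\end{cor}

\subsection{Closedness and existence of points}
The next theorem proves (i). It also shows that (ii) becomes true if classical points are replaced by $\Cp$-points.

\begin{MainThm}\label{ThmB}
Let $G$ be any $p$-adic Lie group acting continuously on any smooth rigid $K$-analytic space $\bX$, and let $\cM\in\cC_{\bX/G}$. Then $\Supp\cM$ is closed in $\tilde\bX$, and its intersection with the image of $\bX(\Cp)$ is dense in it.
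\end{MainThm}

Thus the support is determined by its preimage $S(\cM)$ in $\bX(\Cp)$, which is a closed $G$-stable subset of a $\Cp$-manifold. We write $S(V):=S(\Loc(V'_b))$. It follows easily that (ii) holds when $\G$ is quasi-split over $L$ and $G=\G(L)$; see Corollary \ref{QS}.

\subsection{Compact groups}
For compact groups, both (ii) and unique continuation fail.

\begin{MainThm}\label{ThmC}
In the setting of \S\ref{intro}, suppose that $G$ is compact.
\be
\item There is a non-zero representation whose support contains no classical point.
\item If $\dim\bX=1$, there is a representation $V$ such that $S(V)$ is a non-empty finite union of open discs, different from $\bX(\Cp)$.
\ee
\end{MainThm}

The support in (a) is the $G$-orbit of a transcendental period, on which the Galois group acts through $G$. We do not obtain a complete list of supports for compact groups or for groups of higher rank, and we do not prove Theorem \ref{ThmA} for $p=2$.

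\subsection{Outline of the proof of Theorem \ref{ThmA}}
Suppose that $\cM$ vanishes on a disc in the Drinfeld upper half plane. Its sections are inverse limits of modules over Banach algebras of differential operators, indexed by a \emph{level}. At each level a congruence subgroup acts smoothly, so the module decomposes into types. We prove two statements about the split types of depth $n$.

The first is global. At a fixed level, these types vanish over the upper half plane for all large $n$. This comes from computing one de Rham cohomology group in two ways, and it uses the non-compact torus.

The second is local. To a module on a disc we attach a convex function of the radius and the level. At the level where the $n$-th congruence subgroup stops acting smoothly, the types are the branches of an Artin--Schreier curve, and branches on the same component have the same convex function. If $\cM$ were non-zero on the disc, the first statement would force the boundary of the zero set of this function to move by a constant multiple of $1/n$ at the $n$-th step. This is impossible because $\sum 1/n$ diverges. A final argument with Hecke operators passes from discs to the whole upper half plane.

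Several ingredients are borrowed. Our multiplicities are variants of those studied by Hallopeau \cite{Hal}, following Berthelot. The convexity is modelled on the variation of subsidiary radii \cite[Chapter 11]{Ked}. The manipulations with split types are standard in smooth representation theory \cite{MP,BH}, as is the use of Hecke operators in \S\ref{End}. Theorem \ref{ThmB} rests on the affinoid Quillen Lemma of Ardakov and Wadsley \cite{AW13}.

\subsection{Conventions}
The field $K$ has ring of integers $o_K$, uniformiser $\pi$ and residue field $k$. The field $L$ has ring of integers $o_L$, uniformiser $\varpi$ and residue field $\mathbb F_q$. We normalise $|\varpi|=q^{-1}$, and logarithms of real numbers are to the base $q$. We fix $K\subset\Cp$. Unexplained notation is that of \cite{Eq}.

\section{Supports are determined by $\Cp$-points}

In this section $G$, $\bX$ and $\cM$ are as in Theorem \ref{ThmB}.

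\subsection{Modules of finite level}\label{Levels}
If $(\bU,H)$ is small, then $\cM(\bU)$ is a coadmissible module over the Fr\'echet--Stein algebra $\wD(\bU,H)$, and $\cM_{|\bU}$ is its localisation \cite[Theorem 4.4.3]{Eq}. In particular, for an $H$-stable affinoid subdomain $\bV\subseteq\bU$,
\begin{equation}\label{loc}
\cM(\bV)=\wD(\bV,H)\,\wideparen{\otimes}_{\wD(\bU,H)}\,\cM(\bU).
\end{equation}

Let $\cA\subset\cO(\bU)$ be an affine formal model, let $\cL\subset\cT(\bU)$ be a free $\cA$-Lie lattice, and put $A_\cL:=\widehat{U(\cL)}_K$. We call a compact open subgroup $H\leq G_\bU$ \emph{$\cL$-trivial} if each $h\in H$ acts on $\cO(\bU)$ as $\exp(v_h)$ with $v_h\in p^2\cL$. Every sufficiently small $H$ is $\cL$-trivial. For such $H$ there is a continuous homomorphism $\wD(\bU,H)\to A_\cL$ sending $h$ to $\beta(h):=\exp(v_h)$; see \cite[\S3.2, \S3.3]{Eq}. We set
\[M(\bU,\cL,H):=A_\cL\otimes_{\wD(\bU,H)}\cM(\bU).\]
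The following facts come from \cite[Lemma 3.3.4]{Eq}, \eqref{loc} and \cite[\S3]{ST}.
\begin{enumerate}
\item[(M1)] $M(\bU,\cL,H)$ is a finitely generated $A_\cL$-module, in which $\cM(\bU)$ has dense image. It is a quotient of $M(\bU,\cL,H')$ for every open $H'\leq H$.
\item[(M2)] $\cM(\bU)=\varprojlim M(\bU,p^n\cL,H_n)$ for a suitable chain of subgroups $H_n$.
\item[(M3)] Let $(\bU',\cA',\cL')$ be similar data with $\bU'\subseteq\bU$, such that $\cA$ and $\cL$ restrict into $\cA'$ and $\cL'$, and such that $H$ is $\cL'$-trivial. Then $M(\bU',\cL',H)=A_{\cL'}\otimes_{A_\cL}M(\bU,\cL,H)$.
\end{enumerate}
All these constructions commute with finite extensions of $K$.

\subsection{Proof of Theorem \ref{ThmB}}

\begin{lem}\label{Closed}
If the stalk of $\cM$ at $z\in\tilde\bX$ is zero, then $\cM$ vanishes on a neighbourhood of $z$.
\end{lem}
\begin{proof}
Choose $\bU\in\bX_w(\cT)$ with $z\in\tilde\bU$. The Banach algebra $\cO(\bU)$ is separable, and a rational subdomain is unchanged by a small perturbation of its defining functions. So there are only countably many rational subdomains $\bV$ with $z\in\tilde\bV$. By assumption, the Fr\'echet space $\cM(\bU)$ is the union of the closed subspaces $\ker(\cM(\bU)\to\cM(\bV))$. By Baire's theorem, one of them equals $\cM(\bU)$. For this $\bV$ we have $\cM(\bV)=0$ by \eqref{loc}, and hence $\cM_{|\bV}=0$.
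\end{proof}

Thus $x\in\bX(\Cp)$ lies in $S(\cM)$ if and only if $\cM$ is non-zero on every affinoid $\bU$ with $x\in\bU(\Cp)$. Let $K'/K$ be finite Galois. The support of $\cM_{K'}$ is Galois-stable, and the direct image of $\cM_{K'}$ on $\bX$ is $K'\otimes_K\cM$. So $S(\cM_{K'})=S(\cM)$, and we may enlarge $K$ freely when studying $S(\cM)$.

We will use the affinoid Quillen Lemma \cite[\S8]{AW13}: \emph{if $A$ is an almost commutative affinoid $K$-algebra whose slice $A^\circ/\pi A^\circ$ is commutative and Gorenstein, then every endomorphism of a simple $A$-module is algebraic over $K$.}

\begin{prop}\label{Ball}
Let $\bU\in\bX_w(\cT)$ have \'etale coordinates $t_1,\dots,t_d$, and suppose that $\cM(\bU)\neq0$. Then for every sufficiently large $e$ there is a classical point $b\in\bU$ such that $\cM_{K(b)}$ is non-zero on the coordinate polydisc $\bB_b$ of radius $|p|^e$ around $b$.
\end{prop}
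\begin{proof}
After rescaling the coordinates, the dual derivations $\partial_i$ preserve an affine formal model $\cA$. Put $\cL=\bigoplus\cA\partial_i$. Let $e\geq2$, and let $\bB$ be the polydisc of radius $|p|^e$ with coordinates $s_i$. The Taylor map $f\mapsto\sum_\alpha\partial^\alpha(f)s^\alpha/\alpha!$ defines an action $a:\bU\times\bB\to\bU$ of the additive group $\bB$. For a classical point $b$, the map $a(b,-)$ is a section of the \'etale map $t$ over a polydisc. It is therefore an open immersion of $\bB_{K(b)}$, with image $\bB_b$.

By (M2) we can choose $n>e$ and $H$ with $N:=M(\bU,p^n\cL,H)\neq0$. Write $A=A_{p^n\cL}$. The exponentials $\exp(v_h)$ converge on $\cO(\bB_b)$, so $H$ stabilises each $\bB_b$. Let $T=K\langle s_i/p^e,\ p^n\partial/\partial s_i\rangle$, a Tate--Weyl algebra. The rules $f\mapsto a^*f$ and $\partial_i\mapsto\partial/\partial s_i$ define a homomorphism
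\[A\longrightarrow A':=\cO(\bU)\widehat\otimes_KT.\]
Since $(u,s)\mapsto(a(u,s),s)$ is an automorphism of $\bU\times\bB$, every element of $A'$ is uniquely a sum $\sum_\alpha(s/p^e)^\alpha P_\alpha$ with $P_\alpha\to0$ in $A$. Hence $A$ is a direct summand of the right $A$-module $A'$, and $N':=A'\otimes_AN$ is non-zero.

Choose a simple quotient of the finitely generated $A'$-module $N'$. The algebra $A'$ is a quotient of some $K\langle z_1,\dots,z_r\rangle\widehat\otimes T$, whose slice is a commutative polynomial ring. By the Quillen Lemma, each $z_i$ acts algebraically on the simple quotient. So the central subalgebra $\cO(\bU)$ acts on it through $K(b)$, for some classical point $b$. Therefore
\[(K(b)\otimes_KT)\otimes_AN\neq0.\]
By (M3), this is a module of finite level attached to $\cM_{K(b)}(\bB_b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
The support is closed by Lemma \ref{Closed}. Any open set which meets it contains some $\bU$ as in Proposition \ref{Ball}. Applying that proposition repeatedly, we get nested polydiscs in $\bU$, defined over finite extensions of $K$, whose radii tend to zero and on which $\cM$ is non-zero. Since $\Cp$ is complete, they have a common point $x\in\bU(\Cp)$. Every affinoid neighbourhood of $x$ contains one of them, so $x\in S(\cM)$.
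\end{proof}

We will often use the following consequence: \emph{$\cM$ vanishes on every admissible open set which has no point of $S(\cM)$.}

\begin{cor}\label{QS}
In the setting of \S\ref{intro}, suppose that $\G$ is quasi-split over $L$ and $G=\G(L)$. Then the support of every non-zero representation contains all $L$-rational Borel subgroups.
\end{cor}
\begin{proof}
The set $S(V)$ is non-empty, closed and $G$-stable. Choose a pair of opposite $L$-rational Borel subgroups. Since $G$ is Zariski dense, $S(V)$ meets the big cell around the first of them. The powers of a suitable element of their common torus contract this cell to its centre, which therefore lies in $S(V)$. Finally, $G$ is transitive on $L$-rational Borel subgroups.
\end{proof}

\section{Modules on discs and annuli}

Until the end of \S\ref{SL2}, the prime $p$ is odd, $\bX$ is the projective line with coordinate $x$, and $\cM\in\cC_{\bX/G}$ for an open subgroup $G$ of $\SL_2(L)$. We assume that $K$ contains an element $\omega$ with $\omega^{p-1}=-p$, and hence the $p$-th roots of unity. Discs and annuli have classical centres and radii in $q^{\mathbb Q}$. We enlarge $K$ without comment so that the centres are $K$-rational and the radii lie in $|K^\times|$. A circle counts as an annulus.

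\subsection{The smooth action}\label{Smooth}
A \emph{standard pair} $(\bU,\theta)$ is either a closed disc with coordinate $w$ together with a vector field $\theta=\lambda u\partial_w$, or a closed annulus with coordinate $z$ together with $\theta=\lambda uz\partial_z$. Here $u$ is a unit of $\cO(\bU)^\circ$, and $\lambda\in K^\times$ is small enough that $\theta(\cO(\bU)^\circ)\subseteq p^2\cO(\bU)^\circ$.

Taking $\cL=\cO(\bU)^\circ\theta$, we write $A(\bU,\theta)$ and $M(\bU,\theta,H)$, and speak of $\theta$-trivial subgroups. The algebra $A=A(\bU,\theta)$ consists of the series $\sum f_i\theta^i$ with $f_i\to0$, and it acts faithfully on $\cO(\bU)$. Its slice is the commutative ring $(\cO(\bU)^\circ/\pi)[\eta]$, where $\eta$ is the image of $\theta$. We need two flatness results from \cite[\S4, \S6, \S7.6]{AW1}.
\begin{enumerate}
\item[(F1)] For a fixed subdisc or subannulus $\bU'\subseteq\bU$, the algebra $A(\bU',\theta)$ is flat over $A(\bU,\theta)$ when $\lambda$ is sufficiently small.
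\item[(F2)] $A(\bU,\theta)$ is flat over $A(\bU,\pi\theta)$.
\end{enumerate}

An element $g\in G$ which stabilises $\bU$ and $\cL$ and normalises $H$ acts on $M(\bU,\theta,H)$ by $g(P\otimes m)=g(P)\otimes gm$. Call a compact subgroup $\Gamma\leq G_\bU$ \emph{$\theta$-smooth} if each $g\in\Gamma$ acts on $\cO(\bU)$ as $\exp(v_g)$, where $v_g=f\theta$ and $|f|<|\omega|$. Then $\beta(g)=\exp(v_g)$ converges in $A$. Since $A$ acts faithfully on $\cO(\bU)$, the map $\beta$ is a homomorphism, and conjugation by $\beta(g)$ is the action of $g$ on $A$. If $\Gamma$ normalises $H$, it follows that
\[\sigma(g):=\beta(g)^{-1}g\]
is an $A$-linear action of $\Gamma$ on $M(\bU,\theta,H)$, trivial on $\Gamma\cap H$.

Let $\Gamma$ be open and $\theta$-smooth, and let $\chi$ be a smooth character of $\Gamma$. Choose $H\leq\ker\chi$, and let $M(\bU,\theta)^\chi$ be the $\chi$-isotypic summand of $M(\bU,\theta,H)$ under $\sigma$. It does not depend on $H$, because $M(\bU,\theta,H)$ is the module of $\sigma(H)$-coinvariants of $M(\bU,\theta,H')$ when $H'$ is open and normal in $H$. Its formation commutes with the base changes in (M3).

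\subsection{Multiplicities}
Let $(\bU,\theta)$ be standard and let $N$ be a finitely generated module over $A=A(\bU,\theta)$. Choose a finitely generated $A^\circ$-lattice $N^\circ\subset N$ and put $\bar N=N^\circ/\pi N^\circ$. Let $F$ be the completion of $K(\theta)$ for the Gauss norm, and define
\[E(N):=F\widehat\otimes_{K\langle\theta\rangle}N,\qquad\mu(N):=\dim_FE(N).\]
A lattice in $E(N)$ is obtained from $N^\circ$ by inverting $o_K[\theta]\setminus\pi o_K[\theta]$ and completing. Hence $E$ is exact on short exact sequences of Banach $K\langle\theta\rangle$-modules, and
\[\mu(N)=\dim_{k(\eta)}k(\eta)\otimes_{k[\eta]}\bar N\in\mathbb N\cup\{\infty\}.\]
In particular $\mu$ is unchanged if $\theta$ is multiplied by an element of $1+\pi\cO(\bU)^\circ$, or if $K$ is enlarged. If $N\to N'$ is continuous and $K\langle\theta\rangle$-linear with dense image, and $\mu(N)<\infty$, then $E(N)\to E(N')$ is surjective.

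If $\bU$ is a disc with coordinate $w$ of norm one, we define $\nu(N)$ in the same way with $w$ in place of $\theta$. It has the analogous properties.

\begin{lem}\label{Mult}\hfill
\be
\item Suppose that $\mu(N)=0$, and that $A(\bU',\theta)\otimes_AN=0$ for some standard pair $(\bU',\theta)$ with $\bU'\subseteq\bU$. Then $N=0$.
\item Suppose that $\theta=\lambda\partial_w$ or $\theta=\lambda z\partial_z$, and that $A(\bC,\theta)\otimes_AN=0$ for each boundary circle $\bC$ of $\bU$. Then $N$ is free of finite rank over $K\langle\theta\rangle$. Hence $\mu(N)=\dim_KN/\theta N$.
\ee
\end{lem}
\begin{proof}
(a) A non-zero polynomial in $\eta$ kills $\bar N$. By completeness, $N$ is finitely generated over $\cO(\bU)$. It carries a connection, so it is locally free. Its restriction to $\bU'$ is zero and $\bU$ is connected.

(b) The ring $\cO(\bU)^\circ/\pi$ is $k[u]$ or $k[u,v]/(uv)$. On slices, restriction to a boundary circle is localisation at $u$ or at $v$. Since localisation is flat, $A(\bC,\theta)^\circ\otimes N^\circ$ is $\pi$-torsion-free. So it is zero, and $u$ and $v$ are nilpotent on $\bar N$. Thus $N$ is finitely generated over the principal ideal domain $K\langle\theta\rangle$. Its torsion submodule is finite dimensional and stable under $w$, respectively $z^{\pm1}$. Taking traces in the identity $[\theta,w]=\lambda$, respectively $z^{-1}\theta z=\theta+\lambda$, shows that it is zero.
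\end{proof}

\subsection{A convex function}

\begin{lem}\label{K0}
Let $D^\circ$ be a $\pi$-adically complete, $\pi$-torsion-free $o_K$-algebra such that $D^\circ/\pi D^\circ$ is a polynomial ring in two variables over $k$, and let $D=D^\circ[1/\pi]$. For every finitely generated torsion $D$-module $N$ there are non-zero $P,Q\in D$ such that
\[[N]=[D/DP]-[D/DQ]\]
in the Grothendieck group of finitely generated torsion $D$-modules.
\end{lem}
\begin{proof}
The ring $D$ is a Noetherian domain. Let $\Delta$ be its skew field of fractions. The reduction of a lattice in $N$ has a finite free resolution, which lifts step by step to a finite free resolution of the lattice. As $N$ has rank zero, its class in $G_0(D)$ vanishes. The localisation sequence \cite[\S5, Theorem 5]{Qui} now shows that $[N]$ comes from $K_1(\Delta)$, which is the abelianisation of $\Delta^\times$. Every element of $\Delta^\times$ has the form $PQ^{-1}$, and the boundary of $P$ is $\pm[D/DP]$.
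\end{proof}

Fix $y\in K$, put $w=x-y$, and let $\bW_s=\{|w|\leq q^s\}$. For $j\in\mathbb Q$ let $\theta_j=\lambda\partial_w$ with $|\lambda|=q^{-j}$. Write $A(s,j)=A(\bW_s,\theta_j)$. Its norm is
\[\Big|\sum c_{il}w^i\partial_w^l\Big|_{s,j}=\max|c_{il}|q^{is+lj}.\]
We work on a rectangle $[s_0,s_1]\times[j_0,j_1]$ with rational corners, such that $(\bW_{s_0},\theta_{j_0})$ is standard. For a rational point $(s,j)$ of the rectangle, $A(s,j)$ is flat over $A(s_1,j_1)$. This follows from (F2) and the symmetry $(w,\partial_w)\mapsto(\partial_w,-w)$, which exchanges $s$ and $j$. For an $A(s_1,j_1)$-module $N$ we put $N(s,j)=A(s,j)\otimes N$.

\begin{prop}\label{Convex}
Let $N$ be a finitely generated $A(s_1,j_1)$-module with $N(s_0,j_1)=0$. There is a unique continuous piecewise affine function $\Phi_N$ on the rectangle which vanishes for $s=s_0$ and whose right derivatives at rational points satisfy
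\[\partial_s^+\Phi_N=\mu(N(s,j))\quad(s<s_1),\qquad\partial_j^+\Phi_N=\nu(N(s,j))\quad(j<j_1).\]
It is convex, non-negative and non-decreasing in each variable, and it is additive in $N$.
\end{prop}
\begin{proof}
Write $A=A(s_1,j_1)$, and let $0\neq P\in A$. On the rectangle, $\log|P|_{s,j}$ is the maximum of finitely many affine functions. At a rational point, scale $P$ to have norm one and let $\bar P$ be its reduction. Then $A(s,j)/A(s,j)P$ has a lattice whose reduction is the slice modulo $\bar P$. So its multiplicities $\mu$ and $\nu$ are the degrees of $\bar P$ in the two variables. These are the right derivatives of $\log|P|_{s,j}$ in $s$ and in $j$.

By flatness $N$ is torsion. Choose $P,Q$ by Lemma \ref{K0} and put $\ell(s,j)=\log|P|_{s,j}-\log|Q|_{s,j}$. By flatness and additivity, $\ell$ has the stated right derivatives. In particular $\ell(s_0,j)$ is constant, and we take $\Phi_N=\ell-\ell(s_0,j)$. Uniqueness and additivity are clear.

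The derivatives are non-negative. The transition maps between the $N(s,j)$ have dense image, so $\mu$ is non-decreasing in $s$ and $\nu$ is non-decreasing in $j$. Thus $\Phi_N$ is convex in each variable. Every edge between two domains of affinity is crossed by one of the coordinate directions. So $\Phi_N$ is convex across every edge, and hence convex.
\end{proof}

\section{Unique continuation for $\SL_2(L)$}\label{SL2}

\subsection{De Rham cohomology}
Let $\Pi(\cM)$ be the space of continuous linear forms on $(\Omega^1\otimes\cM)(\bX)$ which vanish on the image of $\nabla:\cM(\bX)\to(\Omega^1\otimes\cM)(\bX)$. The group $G$ acts on $\Pi(\cM)$.

\begin{lem}\label{dR}
Let $\bY$ be a disc or an annulus, obtained by removing one or two open discs from $\bX$. Suppose that $\cM$ vanishes on the removed discs and on the boundary circles of $\bY$. Let $(\bY,\theta)$ be standard with $\theta=\lambda\partial_w$ or $\lambda z\partial_z$, and let $N=M(\bY,\theta,H)$.
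\be
\item $N$ is free of finite rank over $K\langle\theta\rangle$, and $(N/\theta N)^*\cong\Pi(\cM)^H$.
\item If $\chi$ is a smooth character of a $\theta$-trivial subgroup, then $\mu(M(\bY,\theta)^\chi)$ is the dimension of the $\chi^{-1}$-eigenspace of $\Pi(\cM)$.
\item $\Pi(\cM)$ is an admissible smooth $G$-module.
\ee
\end{lem}
\begin{proof}
Freeness is Lemma \ref{Mult}(b). Restriction identifies $(\Omega^1\otimes\cM)(\bX)$ with $(\Omega^1\otimes\cM)(\bY)$. Put $A=A(\bY,\theta)$. The right $A$-module $\Omega^1(\bY)$ is isomorphic to $A/\theta A$. By \cite[Lemma 3.1.6]{Ind}, if $g$ lies in a $\theta$-trivial subgroup then $\beta(g)$ acts on it by the natural right action of $g$. Hence
\[N/\theta N\cong\Omega^1(\bY)\otimes_AN=\Omega^1(\bY)\otimes_{\wD(\bY,H)}\cM(\bY),\]
and $\sigma(g)$ corresponds to the diagonal action of $g$.

This space is finite dimensional, so a linear form on it gives a continuous $H$-invariant form on $(\Omega^1\otimes\cM)(\bY)$ which kills the image of $\nabla$. Conversely, such a form is balanced for $\cD(\bY)\rtimes H$, and by density it is balanced for $\wD(\bY,H)$. This proves (a) and (b). By (M2), every continuous form factors through some module of finite level, so (c) follows from (a).
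\end{proof}

\emph{For the rest of \S\ref{SL2} we assume that $G=\SL_2(L)$ and $S(\cM)\neq\PP^1(\Cp)$.} Let $\cH=\PP^1(\Cp)\setminus\PP^1(L)$. A \emph{hole} is a closed disc in $\cH$ on which $\cM$ vanishes. Holes exist because $S(\cM)$ is closed, and $G$ permutes them. In particular $\Pi(\cM)$ is admissible. We must prove that $S(\cM)\cap\cH=\emptyset$. Put
\[\delta=\begin{pmatrix}\varpi&0\\0&\varpi^{-1}\end{pmatrix},\qquad u(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad\bar u(b)=\begin{pmatrix}1&0\\b&1\end{pmatrix}.\]

\subsection{Split types vanish at a fixed level}\label{Types}
For positive integers $n,r,r'$ with $r+r'\geq n$, let
\[J(r,r')=\{g\in G:\ g_{11},g_{22}\in1+\varpi^no_L,\ \ g_{12}\in\varpi^ro_L,\ \ g_{21}\in\varpi^{r'}o_L\}.\]
If $r+r'\geq n+1$ and $\psi$ is a non-trivial character of $\mathbb F_q$, then
\[\tau_{r,r'}(g)=\psi\big((g_{11}-1)/\varpi^n\big)\]
is a character of $J(r,r')$. We suppress $n$ and $\psi$ from the notation.

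\begin{lem}\label{Heis}
Let $r+r'=n+1$, and suppose that $J(r-1,r')$ is $\theta$-smooth on $\bU$. Then the $A(\bU,\theta)$-modules $M(\bU,\theta)^{\tau_{r,r'}}$ and $M(\bU,\theta)^{\tau_{r-1,r'+1}}$ are isomorphic.
\end{lem}
\begin{proof}
The group $J(r-1,r')$ acts on $M(\bU,\theta)^{\tau_{r,r'+1}}$ through a central extension of $J(r-1,r')/J(r,r'+1)\cong\mathbb F_q^2$. The commutator of $u(b)$ and $\bar u(c)$ acts by $\psi(bc/\varpi^n)$, which is a non-degenerate pairing. By the Stone--von Neumann theorem, this module is $\rho\otimes_KN$, where $\rho$ is the Heisenberg representation of dimension $q$ and $N$ is an $A(\bU,\theta)$-module. Each of the two characters occurs once in $\rho$, so both modules are isomorphic to $N$.
\end{proof}

Let $\bA=\{q^{-2}\leq|x|\leq1\}$ and $\bC=\{|x|=1\}$.

\begin{prop}\label{Period}
For every sufficiently small $\lambda\in K^\times$ there is an $n_0$ such that
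\[M(\bA,\lambda x\partial_x)^{\tau_{r,r'}}=0\]
whenever $n\geq n_0$, $r+r'=n+1$ and $|r-r'|\leq1$.
\end{prop}
\begin{proof}
Translating by a power of $\delta$, we find a hole with centre $y_1$ such that $q^{-2}\leq|y_1|<1$. It lies in $\bA$. Choose a second hole with centre $y_2$ such that $|y_2|>1$. Let $D_i$ be an open disc around $y_i$, of radius smaller than that of its hole. Consider the annuli
\[\bY=\bX\setminus(D_1\cup D_2),\qquad\bY'=\bX\setminus(\delta D_1\cup D_2),\]
with coordinates $z=(x-y_1)/(x-y_2)$ and $z'=(x-\delta y_1)/(x-y_2)$. Put $\theta=\lambda z\partial_z$ and $\theta'=\lambda z'\partial_{z'}$. Explicitly,
\[\theta=\lambda\,\frac{(x-y_1)(1-x/y_2)}{1-y_1/y_2}\,\partial_x,\]
and similarly for $\theta'$. Let $\bY_+$ and $\bY_-$ be the parts of $\bY$ where $|x|\geq1$ and $|x|\leq1$. Then
\[\bY=\bY_+\cup\bY_-,\qquad\bY'=\bY_+\cup\bA\cup\delta\bY_-\]
are coverings by concentric annuli, meeting in $\bC$ and in $\delta\bC$. Up to factors in $1+\pi\cO^\circ$, we have $\theta'=\theta$ on $\bY_+$, $\theta'=\lambda x\partial_x$ on $\bA$, and $\theta'=\delta_*\theta$ on $\delta\bY_-$.

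Take $\lambda$ so small that all these pairs are standard, as is $\theta'$ on the first hole, and that (F1) applies to them. Then take $n$ so large that $J(r-2,r')$ is $\theta$-trivial and $\theta'$-trivial on them. Write $\tau=\tau_{r,r'}$, and abbreviate
\[\mu(\bU)=\mu(M(\bU,\theta)^\tau),\qquad\mu'(\bU)=\mu(M(\bU,\theta')^\tau).\]
By Lemma \ref{dR}(b), $\mu(\bY)$ and $\mu'(\bY')$ are finite and equal. Restriction to a concentric annulus has dense image, so all the multiplicities below are finite.

The sequence $0\to A(\bY,\theta)\to A(\bY_+,\theta)\oplus A(\bY_-,\theta)\to A(\bC,\theta)\to0$ is exact. By (F1) it stays exact after tensoring with $M(\bY,\theta)^\tau$. Applying $E$, and arguing in the same way for $\bY'$, we obtain
\begin{align*}
\mu(\bY)&=\mu(\bY_+)+\mu(\bY_-)-\mu(\bC),\\
\mu'(\bY')&=\mu(\bY_+)+\mu'(\bA)+\mu'(\delta\bY_-)-\mu(\bC)-\mu'(\delta\bC).
\end{align*}
Conjugation by $\delta^{-1}$ takes $\tau_{r,r'}$ to $\tau_{r-2,r'+2}$. The $\delta$-equivariance of $\cM$ and two applications of Lemma \ref{Heis} therefore give $\mu'(\delta\bY_-)=\mu(\bY_-)$ and $\mu'(\delta\bC)=\mu(\bC)$. Hence
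\[\mu'(\bA)=\mu'(\bC)=\mu'(\delta\bC).\]

Write $E(\bU)=E(M(\bU,\theta')^\tau)$. The surjections from $E(\bA)$ to $E(\bC)$ and to $E(\delta\bC)$ are now isomorphisms of finite dimensional Banach spaces over $F$. The function $y_2z'$ acts compatibly on all three spaces, semilinearly for $\theta'\mapsto\theta'-\lambda$. Its inverse is power-bounded on $E(\bC)$, while its powers tend to zero on $E(\delta\bC)$. So $E(\bA)=0$. Since $\bA$ contains a hole, Lemma \ref{Mult}(a) completes the proof.
\end{proof}

Let $\bW=\bW_{s_1}\subset\cH$ be a closed disc with centre $y$. The group $\PGL_2(L)$ acts on $\bX$ and normalises the action of $G$. Replacing $\cM$ and $\bW$ by their translates under this group, we may assume that one of the following holds.
\begin{enumerate}
\item[(V)] $|y|=1$ and the reduction $\bar y$ of $y$ is not in $\mathbb F_q$.
\item[(E)] $q^{-1}<|y|<1$.
\end{enumerate}
In both cases $q^{s_1}<|y|$. The two cases correspond to a vertex and to an edge of the Bruhat--Tits tree.

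In case (V), let $G_n=J(n,n)$, the principal congruence subgroup, and let $G_n^+=G_{n+1}$. A character of $G_n/G_n^+$ is \emph{split} if it is $\SL_2(o_L)$-conjugate to some $\tau_{n,n}$.

In case (E), let $G_n=J(n+1,n)$ and $G_n^+=\{g\in G_n:g_{11}\in1+\varpi^{n+1}o_L\}$. The \emph{split} characters of $G_n/G_n^+$ are the $\tau_{n+1,n}$, that is, the non-trivial ones.

In both cases $G_n/G_n^+$ is an elementary abelian $p$-group of order at most $q^3$.

\begin{cor}\label{SplitZero}
For every sufficiently large $j_0\in\log|K^\times|$ there is an $n_0$ such that $M(\bW,\theta_{j_0})^\chi=0$ for all $n\geq n_0$ and all split characters $\chi$ of $G_n/G_n^+$.
\end{cor}
\begin{proof}
Let $I=\SL_2(o_L)$ in case (V), and let $I=\{g\in\SL_2(o_L):g_{12}\in\varpi o_L\}$ in case (E). The $I$-translates of $\bW$ form a finite set $\cW$ of discs of the same radius, contained in the circle $|x|=|y|$. On each of them, $\theta_{j_0}$ spans the same lattice as $\lambda x\partial_x$, where $|\lambda y|=q^{-j_0}$. The group $I$ permutes these lattices.

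Fix $r_0+r_0'=n+1$ with $|r_0-r_0'|\leq1$. We show that $M(\bW',\theta_{j_0})^{\tau_{r,r'}}=0$ for all $\bW'\in\cW$ and all $J(r,r')$ between $G_n$ and $J(r_0,r_0')$. For $(r,r')=(r_0,r_0')$, this follows from Proposition \ref{Period} and (M3). We use induction on $r+r'$, which is at most $2n+1$.

Suppose that $r>r_0$. The module $M(\bW',\theta_{j_0})^{\tau_{r,r'}}$ is the sum of its isotypic parts for the extensions of $\tau_{r,r'}$ to $J(r-1,r')$. These extensions are
\[g\longmapsto\psi\big((g_{11}-1+bg_{12})/\varpi^n\big),\qquad b\in\varpi^{n+1-r}o_L.\]
Now $\bar u(b)\in I$, and
\[\bar u(b)^{-1}g\,\bar u(b)=\begin{pmatrix}g_{11}+bg_{12}&g_{12}\\g_{21}+b(g_{22}-g_{11})-b^2g_{12}&g_{22}-bg_{12}\end{pmatrix}.\]
Since $2n+1-r\geq r'$, the element $\bar u(b)$ normalises $J(r-1,r')$ and conjugates $\tau_{r-1,r'}$ to the given extension. So the corresponding isotypic part is isomorphic to $M(\bar u(b)^{-1}\bW',\theta_{j_0})^{\tau_{r-1,r'}}$, which is zero by induction. If $r'>r_0'$ we argue in the same way with $u(b)\in I$, where $b\in\varpi^{n+1-r'}o_L$.
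\end{proof}

\subsection{The critical levels}\label{Critical}
Keep this notation, and suppose that $\bW_{s_0}$ is a hole for some $s_0<s_1$. Fix $j_0$ as in Corollary \ref{SplitZero}, large enough that $(\bW_{s_0},\theta_{j_0})$ is standard. Throughout \S\ref{Critical} and \S\ref{Discs}, $n$ is sufficiently large.

If $\log g=\left(\begin{smallmatrix}z_1&z_2\\z_3&-z_1\end{smallmatrix}\right)$, then $v_g=-(z_2+2z_1x-z_3x^2)\partial_x$. Define the \emph{critical level} $j_n$ by
\[\theta_{j_n}=\omega^{-1}\varpi^ny\,\partial_x,\]
so that $j_{n+1}=j_n+1$. For $g\in G_n$ we have $v_g=\omega f_g\theta_{j_n}$ with $f_g\in\cO(\bW)^\circ$. Because $|x/y-1|<1$ on $\bW$, the reduction of $f_g$ is a constant $\alpha(g)\in k$. This gives a homomorphism $\alpha:G_n/G_n^+\to k$. Let $G_n'\leq G_n$ be the preimage of its kernel.

The formula for $v_g$ also gives a rational number $\kappa\in(0,1)$, independent of $n$, such that $|f_g|<q^{-\kappa}$ for all $g\in G_n^+$. Thus on each $\bW_s$ with $s_0\leq s\leq s_1$,
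\begin{itemize}
\item $G_n$ is $\theta_j$-smooth for $j<j_n$,
\item $G_n'$ is $\theta_j$-smooth for $j\leq j_n$,
\item $G_n^+$ is $\theta_j$-smooth for $j\leq j_n+\kappa$.
\end{itemize}

Let $N_n$ be the isotypic part of $M(\bW,\theta_{j_n+\kappa},H)$ for the trivial character of $G_n^+$. Proposition \ref{Convex} attaches to it a function $\Phi_n$ on $[s_0,s_1]\times[j_0,j_n+\kappa]$. For $j<j_n$ we have $N_n(s,j)=\bigoplus_\chi M(\bW_s,\theta_j)^\chi$, where $\chi$ runs over the characters of $G_n/G_n^+$. Accordingly
\[\Phi_n=\sum_\chi\Phi_n^\chi\qquad(j<j_n),\]
where each $\Phi_n^\chi$ is continuous, convex, non-negative and non-decreasing in both variables. Let $\Phi_n^\chi(s,j_n)$ denote the limit from below. Then the last identity also holds for $j=j_n$.

\begin{lem}\label{Coset}
Every character of $G_n'/G_n^+$ extends to a split character of $G_n/G_n^+$.
\end{lem}
\begin{proof}
In case (E), $\alpha(g)$ is the reduction of $-2z_1/\varpi^n$. As $p$ is odd, $G_n'=G_n^+$ and there is nothing to prove.

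In case (V), identify $G_n/G_n^+$ with $\mathfrak{sl}_2(\mathbb F_q)$. Then $\alpha$ evaluates a polynomial of degree at most two at $\bar y\notin\mathbb F_q$. If its kernel is non-zero, it is the line spanned by the element $Z_0$ corresponding to the minimal polynomial of $\bar y$, and $\det Z_0\neq0$. The characters are $Z\mapsto\psi(\tr YZ)$, and those with a given restriction to $\mathbb F_qZ_0$ are given by $Y\in cZ_0+Z_0^\perp$ for some $c$. The quadratic form $-\det$ is non-degenerate on the plane $Z_0^\perp$, so it takes every value in $\mathbb F_q$ there. Hence we can choose $Y$ with $-\det Y=1$. This $Y$ is $\SL_2(\mathbb F_q)$-conjugate to $\diag(1,-1)$, so the character is split.
\end{proof}

\begin{prop}\label{Equal}
For rational $s\in[s_0,s_1]$, the number $\Phi_n^\chi(s,j_n)$ depends only on the restriction of $\chi$ to $G_n'$.
\end{prop}
\begin{proof}
Write $\theta=\theta_{j_n}$. Let $D(s)$ be the quotient of $A(s,j_n)\rtimes G_n$ in which each $g\in G_n'$ is identified with $\beta(g)$. It is a crossed product of $A(s,j_n)$ with $G_n/G_n'$, by \cite[Lemma 2.2.4]{Eq}.

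\emph{Step 1: the slice of $D(s)$.} Let $g_1,\dots,g_e$ lift an $\mathbb F_p$-basis of $G_n/G_n'$, and put $t_i=(g_i-1)/\omega$. Let $D(s)^\circ$ be the free $A(s,j_n)^\circ$-module on the monomials $t_1^{m_1}\cdots t_e^{m_e}$ with $0\leq m_i<p$. We have
\[g_i(P)-P\in\pi\omega A(s,j_n)^\circ\qquad\text{for }P\in A(s,j_n)^\circ,\]
because $g_i$ acts as $\exp(\omega\operatorname{ad}(f_{g_i}\theta))$ and commutators in $A(s,j_n)^\circ$ are divisible by $p$. The group commutator of $g_i$ and $g_l$ is congruent to $1$ modulo $\varpi^{2n}$, so for large $n$ its image under $\beta$ lies in $1+\pi\omega^2A(s,j_n)^\circ$. Finally $(1+\omega t_i)^p=\exp(p\omega f_{g_i}\theta)$. Subtracting $1$, dividing by $p\omega$ and using $\omega^p=-p\omega$, we get $t_i-t_i^p\equiv f_{g_i}\theta$ modulo $\pi$.

It follows that $D(s)^\circ$ is a ring with commutative slice $k[\bar w]\otimes_kk[Y]$. Here $\bar w$ is the reduction of a coordinate of norm one on $\bW_s$, and
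\[Y=\{(\eta,t_1,\dots,t_e):\ t_i-t_i^p=\alpha(g_i)\eta\ \text{ for all }i\}.\]
The $\alpha(g_i)$ are linearly independent over $\mathbb F_p$, so this Artin--Schreier covering of the $\eta$-line is geometrically connected. It is a smooth connected unipotent group of dimension one over a perfect field, so $Y\cong\mathbb A^1$. Thus Lemma \ref{K0} applies to $D(s)$. Let $\|\cdot\|_s$ be the norm on $D(s)$ with unit ball $D(s)^\circ$.

\emph{Step 2: branches.} A character $\xi$ of $G_n/G_n'$ defines homomorphisms $D(s)\to A(s,j)$ for $j<j_n$, by $g\mapsto\xi(g)\beta(g)$. Denote them by $P\mapsto P^\xi$. We claim that
\begin{equation}\label{limit}
\lim_{j\to j_n}|P^\xi|_{s,j}=\|P\|_s.
\end{equation}
We have $|\xi(g)-1|\leq|\omega|$ and $|\omega^l/l!|\leq|\omega|$ for $l\geq1$. So $D(s)^\circ$ maps into the ring of all series $\sum f_l\theta^l$ with $f_l\in\cO(\bW_s)^\circ$. Modulo $\pi$, this map is obtained by tensoring $k[\bar w]$ with a $k[\eta]$-algebra map $k[Y]\to k[[\eta]]$. The latter is injective because $k[Y]$ is a domain which is finite over $k[\eta]$. Hence if $\|P\|_s=1$, then $P^\xi=\sum f_l\theta^l$ with $\max|f_l|=1$. This proves \eqref{limit}.

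\emph{Step 3.} Fix a character $\chi_1$ of $G_n/G_n^+$. Let $N$ be the summand of $N_n(s_1,j_n)$ on which $\sigma(G_n')$ acts by $\chi_1$. Letting $g\in G_n$ act by $\chi_1(g)^{-1}g$ makes $N$ a finitely generated module over $D=D(s_1)$. It is torsion, because it is torsion over $A(s_1,j_n)$. Write $[N]=[D/DP]-[D/DQ]$ as in Lemma \ref{K0}.

Let $\chi=\chi_1\xi$, with $\xi$ as in Step 2, and let $j<j_n$. Then $M(\bW_s,\theta_j)^\chi=A(s,j)\otimes_DN$, where the tensor product is taken along $P\mapsto P^\xi$. This functor is a direct summand of $A(s,j)\otimes_{A(s_1,j_n)}-$, so it is exact. Computing $\mu$ as in the proof of Proposition \ref{Convex} and integrating in $s$, we find
\[\Phi_n^\chi(s,j)=\log\frac{|P^\xi|_{s,j}}{|Q^\xi|_{s,j}}-\log\frac{|P^\xi|_{s_0,j}}{|Q^\xi|_{s_0,j}}.\]
By \eqref{limit}, the limit of the right hand side as $j\to j_n$ does not depend on $\xi$.
\end{proof}

\subsection{Unique continuation on discs}\label{Discs}

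\begin{thm}\label{DiscThm}
Every closed disc in $\cH$ which contains a hole is a hole.
\end{thm}
\begin{proof}
Centre the disc at a point $y$ of the hole, and write the two discs as $\bW_{s_0}\subset\bW_{s_2}$. Choose $s_1>s_2$ with $\bW_{s_1}\subset\cH$, and use the notation of \S\ref{Critical}. Suppose that $\cM(\bW_{s_2})\neq0$.

By (M1)--(M3), $N_n(s_2,j_n)\neq0$ for all large $n$. Then $\mu(N_n(s_2,j_n))>0$ by Lemma \ref{Mult}(a). So the rational numbers
\[a_n:=\max\{s:\ \Phi_n(s,j_n)=0\}\]
lie in $[s_0,s_2]$. We will show that they tend to $-\infty$.

Let $m>0$ be the right slope of $\Phi_n(-,j_n)$ at $a_n$. Choose a rational $\varepsilon>0$ such that this function is affine on $[a_n,a_n+2\varepsilon]$. Then $\Phi_n(a_n+\varepsilon,j_n)=m\varepsilon$, so some character $\chi$ satisfies
\[\Phi_n^\chi(a_n+\varepsilon,j_n)\geq q^{-3}m\varepsilon.\]
By Lemma \ref{Coset} and Proposition \ref{Equal}, we may take $\chi$ to be split.

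The function $\Phi_n^\chi$ vanishes at $(a_n,j)$ for all $j<j_n$. By Corollary \ref{SplitZero}, it also vanishes at $(s_1,j_0)$. By convexity and continuity, it vanishes on the open segment from $(a_n,j_n)$ to $(s_1,j_0)$. In particular it vanishes at $(a_n+\varepsilon,j_n-\varepsilon t)$, where
\[t=\frac{j_n-j_0}{s_1-a_n}\leq\frac{j_n-j_0}{s_1-s_2}.\]
The other summands of $\Phi_n$ are non-decreasing in $j$, so
\begin{equation}\label{drop}
\Phi_n(a_n+\varepsilon,j_n)-\Phi_n(a_n+\varepsilon,j_n-\varepsilon t)\geq q^{-3}m\varepsilon.
\end{equation}

Choose a supporting affine function for the convex function $\Phi_n$ at the interior point $(a_n+\varepsilon,j_n)$. Its slope in $s$ is $m$. So for some $h$ we have
\begin{equation}\label{support}
\Phi_n(s,j)\geq m(s-a_n)+h(j-j_n)
\end{equation}
on all of $[s_0,s_1]\times[j_0,j_n+\kappa]$. Comparing with \eqref{drop} gives $ht\geq q^{-3}m$.

Since $G_{n+1}^+\leq G_n^+$, the module $N_n$ is a direct summand of $N_{n+1}(s_1,j_n+\kappa)$. Therefore
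\[\Phi_n(a_{n+1},j_n+\kappa)\leq\Phi_{n+1}(a_{n+1},j_n+\kappa)\leq\Phi_{n+1}(a_{n+1},j_{n+1})=0.\]
Now \eqref{support} gives
\[a_n-a_{n+1}\geq\frac{\kappa h}{m}\geq\frac{\kappa(s_1-s_2)}{q^3(j_n-j_0)}.\]
As $j_n-n$ is constant, the sum of the right hand sides diverges. This contradicts $a_n\geq s_0$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmA}}\label{End}
We consider idempotent endomorphisms $e$ of $\cM$ in $\cC_{\bX/H}$, for variable open subgroups $H$. Say that $e$ \emph{cuts out} $Z\subseteq\PP^1(\Cp)$ if $S(e\cM)\subseteq Z$ and $S((1-e)\cM)\cap Z=\emptyset$.

If $S(e\cM)$ and $S(e'\cM)$ are disjoint, then $ee'=e'e=0$. Indeed, the image of either product is a subquotient of both modules, so it vanishes by Theorem \ref{ThmB}. Hence at most one idempotent cuts out a given set, and idempotents which cut out disjoint sets are orthogonal.

\begin{lem}\label{Cut}
There are arbitrarily small $\varepsilon>0$ for which some idempotent cuts out
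\[Z_\varepsilon=\{x\in\Cp:\ |x|\leq1/\varepsilon,\ \dist(x,L)\geq\varepsilon\}.\]
\end{lem}
\begin{proof}
After a translation, some hole has a centre $y$ with $|y|=\dist(y,L)$. Put $s_1=\log|y|$ and $\bW=\bW_{s_1}=\{|x|\leq|y|\}$. By Theorem \ref{DiscThm}, $\cM$ vanishes on $\bW_s$ for every $s<s_1$.

Let $N=M(\bW,\theta_{j_1},H)$ with $j_1$ large. Then $\Phi_N$ vanishes for $s<s_1$, and so everywhere by continuity. Hence $\nu(N(s_1,j))=0$ for $j<j_1$. Since $j_1$ and $H$ are arbitrary, $\nu$ vanishes on all the modules $M(\bW,\theta_j,H)$ with $j$ large.

Let $t=x/y$. The reduction of a lattice in any of these modules is killed by a non-zero element of $k[t]$. So $o_K[t]$ acts on the lattice modulo each $\pi^i$ through a finite ring, and $t^{m!}$ converges to an idempotent operator as $m\to\infty$. By (M2) we obtain a continuous $\cO(\bW)$-linear idempotent $e=1-\lim t^{m!}$ on $\cM(\bW)$. It commutes with $\partial_t$, because $[\partial_t,t^{m!}]\to0$. It commutes with a small open subgroup $H$, because $ht\equiv t$ modulo $\pi$ implies $(ht)^{m!}-t^{m!}\to0$. So $e$ is an endomorphism of $\cM_{|\bW}$.

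On $e\cM(\bW)$ we have $t^{m!}\to0$. Since $t^{-1}$ is power-bounded on the circle $|t|=1$, all these sections restrict to zero there, and $e\cM$ vanishes on this circle by \eqref{loc}. Similarly $t^{m!}\to1$ on $(1-e)\cM(\bW)$, so $(1-e)\cM$ vanishes on every disc $|t|\leq r<1$. Extending $e$ by zero over $\{|t|\geq1\}\cup\{\infty\}$ gives an idempotent which cuts out the open disc $\{|x|<|y|\}$.

The $G$-translates of this disc are then also cut out by idempotents. For $\varepsilon=q^{-2i}|y|<1$, they include the discs $\{|x-b|<\varepsilon\}$ with $b\in L$, and the disc $\{|x|>1/\varepsilon\}\cup\{\infty\}$. The complement of $Z_\varepsilon$ is a finite disjoint union of such discs.
\end{proof}

Fix $\varepsilon$ as in the lemma, let $e$ cut out $Z=Z_\varepsilon$, and put $\cM'=e\cM$. By the uniqueness of $e$, the module $\cM'$ is equivariant for the stabiliser of $Z$. This is a compact open subgroup which contains $U_0:=\{u(b):b\in L,\ |b|\leq1/\varepsilon\}$.

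\begin{lem}\label{Fixed}
If $\cM'\neq0$, then $\Pi(\cM')$ has a non-zero $U_0$-invariant vector.
\end{lem}
\begin{proof}
Let $\bY=\{|x|\leq R\}$ with $R>1/\varepsilon$. Lemma \ref{dR} applies to $\cM'$ on $\bY$, and shows that $\Pi(\cM')$ is smooth and non-zero. Choose $\theta=\lambda\partial_x$ so that $U_1:=\{u(b)\in U_0:|b|<|\omega\lambda|\}$ fixes a non-zero vector of $\Pi(\cM')$. Then choose a $\theta$-trivial subgroup $H$ which is normalised by $U_0$ and fixes the same vector.

The group $U_1$ is $\theta$-smooth. Let $N$ be the module of $\sigma(U_1)$-invariants in the module $M'(\bY,\theta,H)$ attached to $\cM'$. It is free of finite rank over $K\langle\theta\rangle$. The group $U_0$ acts on it $K\langle\theta\rangle$-linearly, and $u(b)\in U_1$ acts by $\exp(-b\theta/\lambda)$. The dual of $N/\theta N$ is the non-zero $U_0/U_1$-module $\Pi(\cM')^{HU_1}$.

Let $u(b)\in U_0$ have order $p^i>1$ modulo $U_1$. On $N$ it satisfies the polynomial $X^{p^i}-\exp(-p^ib\theta/\lambda)$. Since $|p^{i-1}b/\lambda|\geq|\omega|$, the series $\exp(-p^{i-1}b\theta/\lambda)$ does not lie in $K\langle\theta\rangle$. This ring is integrally closed, so $\exp(-p^ib\theta/\lambda)$ is not a $p$-th power in its fraction field. As $p$ is odd, the polynomial is irreducible. Hence $u(b)$ has trace zero on $N$, and so also on $N/\theta N$.

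The character of $N/\theta N$ therefore vanishes away from the identity. So $N/\theta N$ is a non-zero multiple of the regular representation of $U_0/U_1$, and its dual has an invariant vector.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Let $\cM=\Loc(V'_b)$. If $S(\cM)=\PP^1(\Cp)$, then the support is everything by Theorem \ref{ThmB}. Otherwise the results above apply.

Suppose that $S(\cM)$ meets $\cH$. Then it meets $Z=Z_\varepsilon$ for some $\varepsilon$ as in Lemma \ref{Cut}, so $\cM'\neq0$. By Lemma \ref{Fixed}, there is a non-zero $U_0$-invariant vector $\varphi$ in the direct summand $\Pi(\cM')$ of $\Pi(\cM)$. For $i\geq0$ put
\[\varphi_i=\sum_{u\in U_0/\delta^iU_0\delta^{-i}}u\delta^i\varphi.\]

Let $B^-$ be a principal congruence subgroup of the lower triangular group. If it is small enough, then $J=U_0B^-$ is a compact open subgroup which fixes $\varphi$. Since $\delta^{-i}B^-\delta^i\subseteq B^-$, the vector $\delta^i\varphi$ is fixed by $B^-$. So $\varphi_i$ is a multiple of its average over $J$, and $\varphi_i\in\Pi(\cM)^J$.

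The vector $u\delta^i\varphi$ lies in the summand of $\Pi(\cM)$ given by the idempotent which cuts out $u\delta^iZ$. For fixed $i$, these sets are pairwise disjoint. The points of $u\delta^iZ$ have distance from $L$ between $q^{-2i}\varepsilon$ and $q^{-2i}/\varepsilon$. So if $i$ runs over the multiples of a sufficiently large integer, all these sets are pairwise disjoint. The corresponding idempotents are orthogonal, and the corresponding $\varphi_i$ are linearly independent. This contradicts the admissibility of $\Pi(\cM)$.

Hence $S(\cM)\subseteq\PP^1(L)$. It is non-empty by Theorem \ref{ThmB} and $G$-stable, so it equals $\PP^1(L)$. This set is closed in $\tilde\bX$ by \cite[Corollary 2.1.14]{Ind}. So $\Supp V=\PP^1(L)$, again by Theorem \ref{ThmB}.
\end{proof}

\section{Examples for compact groups}

We return to the setting of \S\ref{intro}, with $G$ compact and $p$ arbitrary.

\subsection{Difference equations on a disc}
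Choose an element of the Lie algebra of $G$ and a point of $\bX(K)$ where the corresponding vector field is non-zero. Straightening this vector field gives a small polydisc neighbourhood $\bB$ of the point, with coordinates $t=t_1,t_2,\dots,t_d$ of norm one, on which the vector field is a constant multiple of $\partial_t$. Exponentiating a small multiple gives $g\in G$ with $g(t)=t+c$ and $g(t_i)=t_i$ for $i>1$, where $0<|c|\leq|p|^3$. Let $P\cong\Zp$ be the closed subgroup generated by $g$, and let $\bY\subseteq\bB$ be the disc $t_2=\dots=t_d=0$.

Put $T=g-1$. The algebra $\wD(\bY,P)$ is the inverse limit of the crossed products $D_n$ of $K\langle t,p^{n+1}\partial_t\rangle$ with $P/P^{p^n}$. These have slices $k[t,\eta,T]/(T^{p^n})$. So $o_K[[T]]$ maps to $\wD(\bY,P)$. For $f\in p\,o_K[[T]]$ define
\[Q=t-f(T),\qquad\cN_f=\Loc\big(\wD(\bY,P)/\wD(\bY,P)Q\big)\in\cC_{\bY/P}.\]

\begin{lem}\label{Nf}
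The set $S(\cN_f)$ is non-empty and contained in $\{|t|<|p|\}$. There is a representation $V_f$ of $G$ with $S(V_f)=G\cdot S(\cN_f)$.
\end{lem}
\begin{proof}
The reduction of $Q$ is $t$, which is neither a unit nor a zero divisor in the slice of $D_n$. So $D_n/D_nQ\neq0$, and $S(\cN_f)\neq\emptyset$ by Theorem \ref{ThmB}. On the annulus $\bV=\{|p|\leq|t|\leq1\}$ we can write
\[Q=t\big(1-t^{-1}f(T)\big).\]
For the two choices of $f$ made below we have $f(0)=0$, and \emph{we assume this from now on, including in the statement of the lemma}. Then $t^{-1}f(T)$ lies in the unit ball at each sufficiently high level of $\wD(\bV,P)$, and it is nilpotent modulo $\pi$. So $Q$ is invertible and $\cN_f(\bV)=0$.

Push $\cN_f$ forward to $\bB$ by the Kashiwara equivalence \cite[Theorem B]{Ind}. That equivalence is local, so it does not change $S$. The result vanishes outside the polydisc of radius $|p|$, and therefore extends by zero to an object $\cN\in\cC_{\bX/P}$.

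Let $\cM=\ind_P^G\cN$, which is coadmissible by \cite[Theorem 2.3.4]{Ind}. By \cite[Definition 2.2.12]{Ind}, $\cM(\bU)$ is a finite direct sum of base changes of the twists of the modules $\cN(h^{-1}\bU)$, with $h\in G$. These base changes are faithful by \cite[Lemma 2.5.3]{Ind}. Since $G$ is compact, it follows that $S(\cM)=G\cdot S(\cN_f)$. Now \cite[Theorem C]{Eq} gives $V_f$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmC}}

\begin{proof}[Proof of (a)]
Let $\breve K\subset\Cp$ be the completed maximal unramified extension of $K$, with Frobenius $\phi$. Since $\phi-1$ is surjective on $o_{\breve K}$, we can solve
\[\phi(v)=(1+T)v,\qquad v=1+\tau T+\cdots\in o_{\breve K}[[T]],\]
one coefficient at a time. Then $\phi(\tau)=\tau+1$. So the Galois orbit of $\tau$ is $\tau+\Zp$, and $\tau$ is transcendental over $K$.

The series $h=(1+T)v'/v$ satisfies $\phi(h)=h+1$ and $h(0)=\tau$. Hence $f:=c(\tau-h)$ lies in $p\,o_K[[T]]$ and has $f(0)=0$. From $gt=(t+c)g$ we get $vtv^{-1}=t+ch$. Over $\breve K$ we therefore have
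\[Q=v\,(t-c\tau)\,v^{-1}.\]

Let $Z=c\tau+c\Zp$. It is compact and stable under $P$ and the Galois group. So for small $r\in q^{\mathbb Q}$, the points of $\bY$ at distance at least $r$ from $Z$ form a $P$-stable $K$-affinoid $\bV$. The function $t-c\tau$ is a unit of $\breve K\widehat\otimes\cO(\bV)$. Thus $Q$ is invertible at each level of $\wD(\bV,P)$ after extending scalars to $\breve K$. Applying a continuous $K$-linear projection $\breve K\to K$ to the inverse shows that $Q$ is already invertible over $K$.

Hence $\cN_f(\bV)=0$ for all $r$, and $S(\cN_f)\subseteq Z$. By Lemma \ref{Nf}, $S(V_f)$ is a non-empty subset of $G\cdot Z$. None of its points is algebraic over $K$.
\end{proof}

\begin{proof}[Proof of (b)]
Take $f=pT$. We claim that $S(\cN_f)=\{|t|<|p|\}$. Let $\bV=\{|t|\leq r\}$ with $|c|<r<|p|$, and consider the operator
\[\gamma:\cO(\bV)\to\cO(\bV),\qquad\gamma(a)=(1+t/p)\,g(a).\]
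It satisfies $\|\gamma-1\|<1$, so $g\mapsto\gamma$ extends to a locally analytic action of $P$. The operator $c^{-1}\log\gamma$ satisfies the Leibniz rule over $\partial_t$, and $\gamma^{p^n}=\exp(p^n\log\gamma)$ for large $n$. These data make $\cO(\bV)$ a coadmissible $\wD(\bV,P)$-module, whose localisation is a line bundle. It is generated by $1$, and
\[Q\cdot1=t-p(\gamma(1)-1)=0.\]
So this line bundle is a quotient of $\cN_{f|\bV}$. Together with Lemma \ref{Nf}, this proves the claim.

If $\dim\bX=1$, then $\bY=\bB$. So $S(V_f)$ is the union of the finitely many $G$-translates of an open disc. As $G$ is compact, this union is not all of $\bX(\Cp)$ when $\bB$ is small enough.
\end{proof}

\end{document}
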